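\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Pu}{\mathbb{P}_u}
\newcommand{\Eu}{\mathbb{E}_u}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of cylinders' percolation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Remove from $\R^3$ a Poisson cloud of infinite cylinders of radius one and
intensity $u$. Hil\'ario, Sidoravicius and Teixeira proved that for small $u$
the remaining set percolates, even within a certain periodic surface contained
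in a slab. We give a short proof of their theorem. A renormalization with fixed
ratio shows that annuli on the surface are unlikely to be crossed by cylinders,
even after one arbitrary cylinder is added. A single Poisson exponential moment
turns this uniform bound into a one-arm estimate with exponent larger than one,
which is enough for a Peierls argument.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

This note concerns the connectivity of the set that is left in $\R^3$ when a
sparse Poisson cloud of infinite cylinders is removed. We begin with some
background.

When the obstacles of a percolation model are Poisson balls of fixed radius,
distant regions are independent and the methods of Bernoulli percolation apply,
see \cite{Gri99}. Unbounded obstacles, such as the trajectories of random
interlacements \cite{Szn10} or the lattice lines of \cite{HS19}, create
dependence at every distance, and even the existence of a percolative phase
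becomes delicate. Poisson cylinders, suggested by I.~Benjamini and first studied
by J.~Tykesson and D.~Windisch \cite{TW12}, are a model of the second kind.

Let $\omega$ be a Poisson process of lines in $\R^3$ with intensity $u\mu$,
where $u>0$ and $\mu$ is the isometry invariant measure described in
Section~\ref{s:notation}. The \emph{vacant set} is
\[
\V=\{p\in\R^3;\ \dist(p,l)>1 \text{ for every line $l$ of $\omega$}\}.
\]
Our purpose is to give a simple proof of the following result of M.~Hil\'ario,
V.~Sidoravicius and A.~Teixeira \cite{HST15}.

\begin{theorem}
\label{t:intro}
If $u$ is sufficiently small, then almost surely $\V$ has an unbounded connected
component.
\end{theorem}

We prove it in the strong form given in \cite{HST15}, in which the component is
found inside a prescribed surface $H\subset\R^2\times[0,1000]$, see
Theorem~\ref{t:main}.

Tykesson and Windisch showed that $\V$ does not percolate for large $u$, so
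Theorem~\ref{t:intro} yields a non-trivial phase transition. They also proved its
analogue in dimensions $d\ge4$ by working inside a plane, and showed that for
$d=3$ the vacant set never percolates in a plane. The idea of \cite{HST15} was to
replace the plane by a rough surface, which no single cylinder can follow for
long. The proof given there uses super-exponential scales and two coupled
recursions, for the crossing probabilities with no added cylinder and with two.
It also needs a selection of circles that avoids tangencies with the added
cylinders, and a reduction of a pair of cylinders to one thicker cylinder.
C.~Alves and A.~Teixeira \cite{AT21} later obtained Theorem~\ref{t:intro} again,
together with a transience result, from a multi-scale construction based on
decoupling inequalities with sprinkling in both intensity and radius.

The difficulty lies in an exponent. A Peierls argument works if the probability
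that a given point is joined to distance $R$ by cylinders is summable over $R$.
However, the cylinders that cover a given point of the slab and stay in the slab
for a length $R$ have measure of order $1/R$, which just fails to be summable. On
$H$ one such cylinder should be harmless, and two of them cost $1/R^2$.

We make this precise in two separate steps, both on the scales $10^n$. First we
show that the probability of crossing an annulus, with one arbitrary cylinder
added, is at most a small \emph{constant} on all scales. Since no decay is
required, random cylinders that link two smaller annuli can simply be put into an
error term of order $u$. Then we look at $n$ concentric annuli and condition on
the cylinders that meet more than one of them. By the first step, an annulus
remains hard to cross unless it receives at least two of these. The generating
function of the Poisson law then bounds the probability of crossing all $n$
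annuli by $20^{-n}$, that is, by a constant times $R^{-1.3}$. None of the devices
listed above is needed, and neither is ergodicity.

Several ingredients are borrowed. The surface $H$, the reason why a cylinder
cannot follow it, and the idea of handling shared cylinders by adding
deterministic ones all come from \cite{HST15}. The first step is J.-B.~Gou\'er\'e's
argument for the Boolean model \cite{Gou08}, run with an added line. Uniform
crossing bounds for the trace of the cylinders on a plane were proved in
\cite{TU17}. Deducing a power law from concentric annuli is classical in critical
planar percolation. Conditioning on the lines shared by several windows, with an
estimate that is uniform over prescribed lines, also appears in the recent
multi-scale argument of C.~Hirsch and B.~Jahnel \cite{HJ26} for planar Cox
percolation. The contribution of this note is the division into the two steps
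above, and in particular Proposition~\ref{p:arm}, which produces all the decay.

Section~\ref{s:notation} fixes the notation. In Section~\ref{s:renorm} we state
Theorem~\ref{t:main}, and derive the recursion and the one-arm estimate.
Section~\ref{s:trigger} starts the recursion, using the shape of $H$, and
Section~\ref{s:main} contains the Peierls argument. Apart from basic properties of
Poisson processes, the only result we quote is the connectedness of exterior
boundaries in $\Z^2$.

\section{Notation}
\label{s:notation}

We write $|\cdot|$ and $\dist$ for the Euclidean norm and distance, and
$\|\cdot\|$ for the maximum norm. No attempt is made to optimize numerical
constants.

Let $\LL$ be the space of lines in $\R^3$. Under the measure $\mu$, the direction
$v=(v_1,v_2,v_3)$ of a line follows the uniform probability $\sigma$ on the unit
sphere, and given $v$, its intersection with the plane $v^\perp$ follows Lebesgue
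measure. This is the normalization of \cite{TW12,HST15}. Thus, for a compact set
$K\subset\R^3$ and a symmetric Borel set $U$ of directions,
\begin{equation}
\label{e:mu}
\mu\{l;\ l \text{ meets $K$ and has direction in $U$}\}
=\int_U \operatorname{area}(\pi_vK)\,\sigma(dv),
\end{equation}
where $\pi_v$ is the orthogonal projection onto $v^\perp$. Recall that under
$\sigma$ the coordinate $v_3$ is uniform on $[-1,1]$.

Under $\Pu$, with expectation $\Eu$, the point measure $\omega$ is a Poisson
process on $\LL$ with intensity $u\mu$. Its restrictions to disjoint sets are
independent, and $\Pu[\omega(L)\ge1]\le u\mu(L)$. If $N:\LL\to\{0,1,\dots,n\}$ is
measurable and $\mu(L)<\infty$, then the Poisson generating function, applied to
each level set of $N$, gives
\begin{equation}
\label{e:gen}
\Eu\big[t^{\int_L N\,d\omega}\big]=\exp\Big\{u\int_L(t^N-1)\,d\mu\Big\},
\qquad t\ge1.
\end{equation}

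Points of $\Z^2$ are called \emph{sites}. We set
\[
S(x,r)=\{z\in\Z^2;\ \|z-x\|\le r\},\qquad
\partial S(x,r)=\{z\in\Z^2;\ \|z-x\|=r\}.
\]
A \emph{$*$-path} is a sequence of sites with $\|z_{i+1}-z_i\|=1$ for all $i$. It
is a \emph{nearest-neighbor path} if $|z_{i+1}-z_i|=1$ for all $i$.

\section{Renormalization with a fixed ratio}
\label{s:renorm}

We first recall the surface of \cite{HST15}. Consider the triangular lattice
$G=2000(\Z+\Z e^{i\pi/3})\subset\R^2$. Its Voronoi cells are regular hexagons of
inradius $1000$. Let $\mathcal H$ be the union of their boundaries and put
\[
f(y)=\dist(y,\mathcal H),\qquad H=\{(y,f(y));\ y\in\R^2\}.
\]
The function $f$ is $1$-Lipschitz, takes values in $[0,1000]$, and equals $1000$
on $G$.

\begin{theorem}
\label{t:main}
If $0<u\le10^{-20}$, then $\Pu$-almost surely $\V\cap H$ has an unbounded
connected component. In particular, $\V$ percolates in the slab
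$\R^2\times[0,1000]$.
\end{theorem}

We work with a lattice version of $\V\cap H$. For a site $z$, let
$\hat z=(z,f(z))$. A line $l$ \emph{blocks} $z$ if $\dist(\hat z,l)\le2$. A site
is \emph{blocked} in $\omega$ if some line of $\omega$ blocks it, and \emph{free}
otherwise. The patch of $H$ above the square $z+[-\frac12,\frac12]^2$ is connected
and lies within distance $1$ of $\hat z$, so it is contained in $\V$ when $z$ is
free. The patches of neighboring sites intersect. Hence
\begin{equation}
\label{e:lattice}
\begin{array}{c}
\text{if some nearest-neighbor cluster of free sites is infinite,}\\
\text{then $\V\cap H$ has an unbounded connected component.}
\end{array}
\end{equation}

For a finite set $D\subset\Z^2$, let $L_D$ be the set of lines that block a site
of $D$. By \eqref{e:mu} we have $\mu(L_D)\le4\pi\,\#D$. The next lemma is the only
other estimate on $\mu$ that we need.

\begin{lemma}
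\label{l:long}
Let $10\le r\le s$. Suppose that $D\subset S(x,2r)$, that $D'\subset\Z^2$ is
finite, and that $\dist(D,D')\ge s$. Then
\[
\mu(L_D\cap L_{D'})\le c_0\,\frac rs,\qquad\text{where } c_0=10^9.
\]
\end{lemma}

\begin{proof}
A line of $L_D\cap L_{D'}$ contains two points at distance at least $s-4\ge s/2$
whose heights lie in $[-2,1002]$. Its direction therefore satisfies
$|v_3|\le2008/s$, and such directions have $\sigma$-measure at most $2008/s$. The
line also meets the box $K=(x+[-3r,3r]^2)\times[-2,1002]$. For these directions,
since $r\le s$,
\[
\operatorname{area}(\pi_vK)=6024\,r\,(|v_1|+|v_2|)+36\,r^2|v_3|\le10^5\,r.
\]
Now apply \eqref{e:mu}.
\end{proof}

For $n\ge0$ and $x\in\Z^2$, define the scales and annuli
\[
a_n=10^{n+5},\qquad D_n(x)=\{z\in\Z^2;\ a_n\le\|z-x\|\le2a_n\}.
\]
A \emph{crossing} of $D_n(x)$ is a $*$-path in $D_n(x)$ from $\partial S(x,a_n)$
to $\partial S(x,2a_n)$. Since $\|z-x\|$ changes by at most one at each step,
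\begin{equation}
\label{e:cross}
\begin{array}{c}
\text{a $*$-path that visits both $S(x,a_n)$ and the complement}\\
\text{of $S(x,2a_n)$ contains a crossing of $D_n(x)$.}
\end{array}
\end{equation}
Let $A_n(x,\omega)$ be the indicator that $D_n(x)$ has a crossing made of sites
blocked in $\omega$. It is an increasing function of the finitely many counts
$\omega(L_{\{z\}})$, $z\in D_n(x)$. In particular it is measurable, and it depends
only on the lines in $L_{D_n(x)}$. We follow a single sequence,
\begin{equation}
\label{e:qn}
q_n=\sup_{x\in\Z^2}\ \sup_{l\in\LL}\ \Eu\big[A_n(x,\omega+\delta_l)\big].
\end{equation}
By monotonicity, $q_n$ remains an upper bound if we omit $\delta_l$, or if we
replace $\omega$ by its restriction to a subset of $\LL$.

\begin{lemma}
\label{l:rec}
For every $u>0$ and $n\ge0$, we have $q_{n+1}\le10^4\,(q_n^2+c_0u)$.
\end{lemma}

\begin{proof}
Fix $x$ and $l$. For $i=1,2$, the set $\partial S(x,ia_{n+1})$ is a cycle of
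$80\,i\,a_n$ sites. Taking every $(2a_n)$-th one, we get a subset $X_i$ of at most
$80$ sites such that the boxes $S(y,a_n)$, $y\in X_i$, cover the cycle. A crossing
of $D_{n+1}(x)$ thus joins $S(x_1,a_n)$ to $S(x_2,a_n)$ for some $x_1\in X_1$ and
$x_2\in X_2$. As $\|x_1-x_2\|\ge10a_n$, it contains crossings of both $D_n(x_1)$
and $D_n(x_2)$, by \eqref{e:cross}. Therefore
\begin{equation}
\label{e:union}
A_{n+1}(x,\omega+\delta_l)\le\sum_{x_1\in X_1,\ x_2\in X_2}
A_n(x_1,\omega+\delta_l)\,A_n(x_2,\omega+\delta_l).
\end{equation}

Fix one of these at most $80^2$ pairs and write $L_i=L_{D_n(x_i)}$.
Lemma~\ref{l:long} with $r=s=a_n$ gives $\Pu[\omega(L_1\cap L_2)\ge1]\le c_0u$.
Outside this event, we may replace $\omega$ by its restriction to
$L_1\setminus L_2$ in the first factor, and by its restriction to
$L_2\setminus L_1$ in the second. The two new factors are independent, and each has
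mean at most $q_n$. So every term in \eqref{e:union} has mean at most
$q_n^2+c_0u$.
\end{proof}

This recursion can keep $q_n$ small, but it cannot make it tend to zero. The
following proposition, which is the heart of the proof, shows that smallness is
enough.

\begin{proposition}
\label{p:arm}
Suppose that $u\le10^{-20}$ and that $q_j\le1/25$ for all $j\ge0$. Then for every
$x\in\Z^2$ and $n\ge1$,
\[
\Eu\Big[\prod_{j=0}^{n-1}A_j(x,\omega)\Big]\le20^{-n}.
\]
\end{proposition}

\begin{proof}
For $0\le j<n$ write $L_j=L_{D_j(x)}$, and let $N(l)$ be the number of these sets
that contain the line $l$. Let $\xi$ be the restriction of $\omega$ to
$\{N\ge2\}$, and $\omega_j$ its restriction to $L_j\cap\{N=1\}$. The processes
$\xi,\omega_0,\dots,\omega_{n-1}$ are independent, and
$A_j(x,\omega)=A_j(x,\omega_j+\xi)$. So the variables $A_j(x,\omega)$ are
conditionally independent given $\xi$. Moreover,
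\begin{equation}
\label{e:key}
\Eu\big[A_j(x,\omega)\,\big|\,\xi\big]\le\frac1{25}\,5^{\xi(L_j)}.
\end{equation}
Indeed, if $\xi(L_j)\le1$, then at most one line of $\xi$ affects $D_j(x)$, and
the left-hand side is at most $q_j\le1/25$. If $\xi(L_j)\ge2$, then the right-hand
side is at least one.

We multiply \eqref{e:key} over $j$ and take expectations. Since
$\sum_j\xi(L_j)=\int_{\{N\ge2\}}N\,d\omega$, formula \eqref{e:gen} gives
\begin{equation}
\label{e:moment}
\Eu\Big[\prod_{j=0}^{n-1}A_j(x,\omega)\Big]
\le25^{-n}\exp\Big\{u\int_{\{N\ge2\}}5^N\,d\mu\Big\}.
\end{equation}

If $N(l)\ge2$ and $i<j$ are the first and last indices of the sets containing $l$,
then $N(l)\le j-i+1$. Also, Lemma~\ref{l:long} with $r=a_i$ and $s=a_j/2$ gives
$\mu(L_i\cap L_j)\le2c_0\,10^{i-j}$. Hence
\[
\int_{\{N\ge2\}}5^N\,d\mu
\le\sum_{0\le i<j<n}5^{j-i+1}\cdot2c_0\,10^{i-j}
=10c_0\sum_{0\le i<j<n}2^{i-j}\le10c_0\,n.
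\]
As $e^{10c_0u}\le5/4$, the right-hand side of \eqref{e:moment} is at most
$20^{-n}$.
\end{proof}

\begin{remark}
The numbers are chosen so that $5<10<5^2$. The first inequality controls the
exponential moment. The second allows the final bound to beat the order $10^n$ of
starting points in the Peierls argument. The square is available because it takes
\emph{two} shared lines to spoil an annulus. In a plane one line would suffice, and
the two requirements would be incompatible, in agreement with \cite{TW12}.
\end{remark}

\section{Triggering the recursion}
\label{s:trigger}

We now check the hypothesis of Proposition~\ref{p:arm}.

\begin{proposition}
\label{p:small}
If $u\le10^{-20}$, then $q_n\le10^{-5}$ for all $n\ge0$.
\end{proposition}

The shape of $H$ enters only through the next lemma. Its proof follows the finite
horizon argument in Section~4 of \cite{HST15}, which we need for one line only.

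\begin{lemma}
\label{l:one}
No line blocks all the sites of a $*$-path $z_0,\dots,z_k$ with
$\|z_k-z_0\|\ge10^5$.
\end{lemma}

\begin{proof}
Suppose that $l$ does, and choose $p_i\in l$ with $|p_i-\hat z_i|\le2$. Since
$|\hat z_{i+1}-\hat z_i|\le2$, we have $|p_{i+1}-p_i|\le6$. Every point of the
segment $[p_0,p_k]$ is then within $3$ of some $p_i$, and so within $5$ of $H$.
This segment is the graph of an affine function $h$ over a planar segment $I$ of
length at least $10^5-4$. As $f$ is $1$-Lipschitz, $|h-f|\le10$ on $I$.

Cut $I$ into three equal parts and call the middle one $J$. The hexagons have
diameter less than $2400$, so each outer part meets $\mathcal H$, at a point where
$f=0$ and thus $h\le10$. Since $h$ is affine, $h\le10$ on $J$, and therefore
\begin{equation}
\label{e:low}
f\le20\quad\text{on }J.
\end{equation}

On the other hand, $G$ can be arranged in parallel rows $1000\sqrt3$ apart, with
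consecutive points of a row $2000$ apart. This can be done in three directions, at
$60^\circ$ to each other, and one of them makes an angle between $30^\circ$ and
$60^\circ$ with $J$. The line containing $J$ crosses the rows of that direction at
intervals of at most $2000\sqrt3$, so it crosses one at a point $y$ within $2000$ of
the midpoint of $J$. Take $g\in G$ on that row with $|g-y|\le1000$, and let $y'$ be
the orthogonal projection of $g$ onto the line. Then $|y'-y|\le1000$, so $y'\in J$,
and $|g-y'|\le1000\sin60^\circ<900$. Hence $f(y')>f(g)-900=100$, contradicting
\eqref{e:low}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:small}]
By Lemma~\ref{l:one}, a single line cannot block all the sites of a crossing of
$D_0(x)$. So $A_0(x,\omega+\delta_l)=1$ forces $\omega(L_{D_0(x)})\ge1$, and
\[
q_0\le4\pi(4a_0+1)^2\,u\le10^{-5}.
\]
If $q_n\le10^{-5}$, then Lemma~\ref{l:rec} gives
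$q_{n+1}\le10^4(10^{-10}+10^{-11})\le10^{-5}$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}
\label{s:main}

We use planar duality in the following standard form, see for instance
\cite{Tim13}. Let $W\subset\Z^2$ be finite and nearest-neighbor connected. Its
\emph{exterior boundary} consists of the sites outside $W$ that have a nearest
neighbor in $W$ and are joined to infinity by a nearest-neighbor path avoiding $W$.
Then any two sites of the exterior boundary are joined by a $*$-path inside it.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $F$ be the event that all nearest-neighbor clusters of free sites are finite.
By \eqref{e:lattice}, it suffices to show that $\Pu[F]=0$.

Fix $k\ge1$. Add the box $S(0,a_k)$ to the set of free sites, and let $W$ be the
nearest-neighbor component of the origin in the resulting set. On $F$, the set $W$
is finite, and all sites of its exterior boundary are blocked. This boundary
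contains a site $x=(m,0)$ with $m>a_k$, namely the one just after the rightmost
site of $W$ on the horizontal axis. Likewise it contains a site on the negative
half of that axis. So a $*$-path of blocked sites starts at $x$ and leaves
$S(x,m)$.

Take $n\ge k$ with $a_n<m\le a_{n+1}$. By \eqref{e:cross}, we have
$A_j(x,\omega)=1$ for all $j<n$. A union bound over $n$ and $m$, together with
Propositions~\ref{p:arm} and~\ref{p:small}, gives
\[
\Pu[F]\le\sum_{n\ge k}a_{n+1}\,20^{-n}=10^6\sum_{n\ge k}2^{-n}.
\]
Letting $k\to\infty$ proves Theorem~\ref{t:main}, and with it
Theorem~\ref{t:intro}.
\end{proof}

\begin{remark}
The periodicity of $H$ played no role outside Lemma~\ref{l:one}. The proof applies
without change to the graph of any $1$-Lipschitz function $f:\R^2\to[0,1000]$ for
which that lemma holds.
\end{remark}

\end{document}
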